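\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uM}{\underline{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The Lemma on $b$-functions of Several Variables\\ in Positive Characteristic}
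\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a locally finitely generated unit $F$-module, on a regular scheme essentially of finite type over an $F$-finite field, has a $b$-function along any $r$ closed subschemes at once. This is a product of rational linear forms which vanishes on the $p$-adic Bernstein-Sato roots outside a set of Hausdorff dimension less than $r-1$. The real roots are piecewise linear in the same sense. The exceptional sets are empty for $r=1$. For $r\geq 2$ they can be Zariski dense and of dimension arbitrarily close to $r-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

In characteristic zero, $b$-functions exist along several hypersurfaces simultaneously. The following statement is the model for this article (see \cite{BVWZ} for its global form).\\

\textbf{Theorem.} (Sabbah \cite{Sab}, Gyoja \cite{Gyo}) For nonzero $f_1,\dots,f_r\in\mathbb{C}[x_1,\dots,x_d]$ there is a differential operator $P(s)$, polynomial in $s=(s_1,\dots,s_r)$, and an equation
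\begin{equation}\label{functional}
b(s)f_1^{s_1}\cdots f_r^{s_r}=P(s)f_1^{s_1+1}\cdots f_r^{s_r+1}
\end{equation}
in which $b(s)$ is a product of forms $L(s)+\gamma$, with $L$ a slope and $\gamma\in\Q_{>0}$.\\

Here a \textbf{slope} is a linear form whose coefficients are nonnegative integers with greatest common divisor $1$. The polynomials $b(s)$ which satisfy an equation (\ref{functional}) form the Bernstein-Sato ideal of $f_1,\dots,f_r$.

In characteristic $p$ the case $r=1$ is well developed. Musta\c{t}\u{a} \cite{Mus} showed that the eigenvalues of the higher Euler operators on the graph module of a function are governed by its $F$-jumping exponents. Stadnik extended the resulting finiteness to unit $F$-modules, where $F$ is the $q$-th power Frobenius.\\

\textbf{Main Theorem of \cite{Sta}.} (Paraphrased) Let $X$ be smooth and essentially of finite type over a perfect field, $Z$ a smooth hypersurface, and $A:M\to F^*M$ a coherent generating morphism. There are finitely many rational numbers $\lambda$ such that every eigenvalue of the Euler operators of level $e$ along $Z$, read as an integer between $0$ and $q^e$, is within a bounded distance of some $\lambda q^e$.\\

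These numbers give the roots of Stadnik's $b$-function. In the $F$-regular case Blickle and St\"abler \cite{BS} identified them with jumping numbers of test modules. Bitoun \cite{Bit} took $p$-adic limits of the eigenvalues instead of real ones, and proved for $\mO_X$ that they are rational and finite in number. This was extended to an arbitrary ideal by Quinlan-Gallego \cite{QG}. Takeuchi \cite{Tak} proved it for roots of unit $F$-modules along a hypersurface, on regular schemes of finite type over an $F$-finite field.

For several ideals, P\'erez \cite{Per} showed that the regions on which mixed test ideals are constant need not be finite unions of rational polytopes. Over a finite field he described them by a $p$-fractal function; see \cite{CS} for Cartier modules. We will show that the hyperplanes of Sabbah's theorem nevertheless survive, and that all fractal behavior is confined to a set of smaller dimension.\\

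\textbf{Definition.} Let $X$ be a regular $F$-finite Noetherian scheme, and let $Z_1,\dots,Z_r$ be closed subschemes with ideals $\fa_1,\dots,\fa_r$. Let $A:M\to F^*M$ be a coherent generating morphism, with iterates $A_e:M\to F^{e*}M$. Write $\fa^n=\prod\fa_i^{n_i}$ and $\one=(1,\dots,1)$, and set
$$E_e=\{n\in\N^r\mid \bD^e_X\,\fa^{n}A_eM\neq \bD^e_X\,\fa^{n+\one}A_eM\}+q^e\Z^r,$$
where $\bD_X^e$ is the ring of $\mO_X^{q^e}$-linear operators. The sets of \textbf{$p$-adic roots} and \textbf{real roots} are
$$B=\bigcap_e\,(E_e+q^e\Z_p^r)\subset\Z_p^r,\qquad Y=\Gamma\cup\bigcap_{e'}\overline{\bigcup_{e\geq e'}q^{-e}E_e}\subset\R^r.$$
Here $\Gamma$, included for convenience, is the set of points with an integer coordinate. A \textbf{$b$-function} for $A$ is a polynomial $b\in\Q[s_1,\dots,s_r]$ whose zero set $\mZ(b)\subset\Z_p^r$ satisfies
$$\dim\,(B\setminus\mZ(b))<r-1,$$
where $\dim$ is Hausdorff dimension and $\dim\emptyset=-\infty$.\\

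When the $Z_i$ are coordinate hypersurfaces, $E_e$ is the set of joint eigenvalues of the Euler operators (\ref{euler}). In general $B$ is the zero locus of the characteristic $p$ Bernstein-Sato ideal (\ref{bsideal}).\\

\textbf{Main Theorem \ref{main}.} Let $X$ be regular and essentially of finite type over an $F$-finite field. For any $Z_1,\dots,Z_r$ and any coherent generating morphism $A$, the following hold.
\begin{enumerate}
\item The $b$-functions for $A$ form a nonzero principal ideal. It is generated by a product $b_A(s)$ of distinct forms $L(s)+\gamma$, with $L$ a slope and $\gamma\in\Z_{(p)}$.
\item There is a closed set $S\subset Y$ with $\dim S<r-1$ such that, near each point of $Y\setminus S$, the set $Y$ is a hyperplane $\{L=c\}$ with $L$ a slope and $c\in\Q$. Only finitely many slopes occur, and $Y\setminus S$ is dense in $Y$.
\item The distance from the points of $E_e$ to $q^eY$ is bounded independently of $e$.
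\item All coherent root morphisms of a unit $F$-module have the same set $Y$.
\end{enumerate}

For $r=1$ the exceptional sets are empty. Parts 2 and 3 then give Stadnik's theorem, and part 1 gives the finiteness and rationality of the $p$-adic roots. For $r\geq2$ the bound cannot be improved, and the literal analogue of Sabbah's theorem is false.\\

\textbf{Theorem \ref{sharp}.} (Paraphrased) Let $r\geq 2$ and $\epsilon>0$. In every characteristic there are examples in which $\dim S>r-1-\epsilon$ and $\dim(B\setminus\mZ(b))>r-1-\epsilon$ for every nonzero polynomial $b$. For large $p$ there are such examples with $M=\mO_X$.\\

For the minimal root along divisors, \ref{global} relates the factors of the $b$-function to the hyperplanes contained in $Y$. For $\mO_X$ it shows that every $\gamma$ is positive, as in Gyoja's theorem, and that $\mZ(b_A)\subset B$. This leads to a comparison with characteristic zero.\\

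\textbf{Theorem \ref{reduction}.} (Paraphrased) Let $f_1,\dots,f_r$ have integer coefficients and let $p\gg0$. Every factor of their $b$-function in characteristic $p$ has the same slope as a hyperplane in the zero locus of the complex Bernstein-Sato ideal, and the same constant term modulo $p$.\\

Some finiteness hypothesis on $X$ is needed: Example \ref{powerseries} shows that part 2 of the main theorem fails over $\F_p[[u,t_1,t_2]]$. We do not know whether part 1 holds over every regular $F$-finite ring.\\

\textbf{Strategy of proof.} The degree bounds of \cite{And}, \cite{BMS} and \cite{Bli2} show that $Y$ is the set where a monotone integer-valued function jumps. So $Y$ lies locally in finitely many Lipschitz graphs. It is also stable under multiplication by $q$ and under integer translations. Magnifying at a point of differentiability, we find that a closed subset with these symmetries either contains a hyperplane or has dimension less than $r-1$. We apply this to the set $S$ where $Y$ is not flat, after checking that $S$ has the symmetries and contains no hyperplane. Finally, a $p$-adic root whose truncations do not stay close to $S$ is forced onto a hyperplane.

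The principle that a self-similar set with a tangent plane is flat is classical; see \cite{Mat}. A related result of \cite{BG} says that a continuous function of one variable recognized by an automaton is locally affine outside a null set. No automaton is used here.

Section 2 collects the algebraic background. Section 3 contains the geometric argument and makes no reference to rings. Section 4 connects the two, proves the theorems above, and ends with examples.

\begin{nota} The following conventions are used.
\begin{itemize}
\item[-] $q$ is a power of $p$, and $\Lambda=\Z[1/p]^r$.
\item[-] $x\leq y$ and $x\ll y$ mean that $x_i\leq y_i$, respectively $x_i<y_i$, for all $i$.
\item[-] $\mathbf{e}_1,\dots,\mathbf{e}_r$ is the standard basis. Distances are taken in the sup norm.
\item[-] $|n|=\sum n_i$ for $n\in\N^r$, and $|L|=L(\one)$ for a linear form $L$.
\item[-] For $\alpha\in\Z_p^r$, $\alpha^{(e)}\in\{0,\dots,q^e-1\}^r$ is its residue modulo $q^e$.
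\end{itemize}
\end{nota}

\section{Background}

The material in this section is standard; compare \cite{Bli1}, \cite{Bli2}, \cite{BMS} and \cite{Tak}. We include the short arguments in the form that we need.

\subsection{Generating morphisms and Cartier operators}

A coherent generating morphism is an $\mO_X$-linear map $A:M\to F^*M$ with $M$ coherent \cite{Lyu}. Its iterates are $A_e=F^{(e-1)*}A\circ\dots\circ A$, written $A^{e-1}$ in \cite{Sta}. It generates the unit $F$-module $\mM=\varinjlim F^{e*}M$, and it is a root morphism if it is injective.

By Kunz's theorem, $X$ is covered by finitely many affine open sets $\Spec R$ with a $p$-basis $z_1,\dots,z_d$. (Near a point, take a regular system of parameters together with lifts of a $p$-basis of the residue field.) Each $v\in F^{e*}M$ is then uniquely a sum $\sum z^a\otimes v_a$ over $a\in\{0,\dots,q^e-1\}^d$. We call the $v_a\in M$ the \textbf{coordinates} of $v$. For a submodule $P\subset F^{e*}M$, let $P^{[1/q^e]}\subset M$ be generated by the coordinates of its elements, or equivalently of its generators. Since $\bD^e_R$ is the full matrix algebra over $R^{q^e}$,
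$$\bD^e_RP=F^{e*}\big(P^{[1/q^e]}\big).$$

Let $\kappa(v)$ be the coordinate of $A(v)$ at $a=(q-1)\one$. This is a Cartier operator on $M$: it is additive and $\kappa(g^qv)=g\kappa(v)$. The coordinate of $A_e(v)$ at $a$ is $\kappa^e(z^{(q^e-1)\one-a}v)$. Hence $(A_eN)^{[1/q^e]}=\kappa^eN$ for every submodule $N\subset M$. Setting $J_e(n)=\kappa^e(\fa^nM)$, we obtain
\begin{equation}\label{Ee}
E_e=\{n\in\N^r\mid J_e(n)\neq J_e(n+\one)\}+q^e\Z^r.
\end{equation}
As $J_{e+1}(n)=\kappa J_e(n)$, we have $E_{e+1}\subset E_e$.

The sets $E_e$ do not change if $X$ is replaced by the disjoint union of the members of a finite open cover. We therefore assume from now on that $X=\Spec R$, that $\kappa$ is defined on $M$, and that each $\fa_i$ is generated by $\mu\geq1$ elements. When the $Z_i$ are Cartier divisors we take $\mu=1$ and write $\fa_i=(f_i)$.

\begin{rem}\label{bsideal}
Following \cite{Bit} and \cite{JNQ}, the role of $\mathbb{C}[s]$ is played by the locally constant functions $\beta:\Z_p^r\to\F_p$. By compactness, $\beta$ vanishes on $B$ if and only if it vanishes on $E_e$ for large $e$. This says that, for some $e$,
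$$\beta(n)\,\fa^nA_eM\subset\bD^e_R\,\fa^{n+\one}A_eM\quad\text{for all }n\in\N^r.$$
So $B$ is the zero locus of the ideal defined by the analogue of (\ref{functional}).
\end{rem}

\subsection{A degree bound}

\begin{lem}\label{degree}
Let $R$ be essentially of finite type over an $F$-finite field $k$, and let $C\geq0$. There is a finite-dimensional $k$-subspace $U\subset M$ such that $J_e(n)$ is generated by $J_e(n)\cap U$ whenever $|n|\leq Cq^e$.
\end{lem}
\begin{proof}
Write $R$ as a localization of a subalgebra $k[y_1,\dots,y_l]$, where the $y_j$ include generators of the $\fa_i$. Let $m_1,m_2,\dots$ be finitely many generators of $M$. Let $G$ be the finite set of products $\xi y^a$, with $\xi$ in a basis of $k$ over $k^q$ and $0\leq a_j<q$. It generates both $k[y]$ and $R$ over their subrings of $q$-th powers.

Choose $w\in k[y]$, invertible in $R$, such that all $\kappa(gm_i)$ with $g\in G$ lie in $\sum k[y,1/w]m_j$. This module is then stable under $\kappa$. After adjoining $1/w$ to the $y_j$ and enlarging $G$ accordingly, we may assume that $\sum k[y]m_j$ is stable under $\kappa$.

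Let $M_{\leq\nu}$ be the $k$-span of the $y^am_j$ with $|a|\leq\nu$. Choose $\nu_0$ such that all $\kappa(gm_j)$ lie in $M_{\leq\nu_0}$. Then $\kappa(M_{\leq\nu})\subset M_{\leq\nu/q+\nu_0}$. If a submodule $N$ is generated by elements $v\in M_{\leq\nu}$, then $\kappa N$ is generated by the elements $\kappa(gv)\in M_{\leq\nu/q+l+\nu_0}$. Starting from $N=\fa^nM$ and iterating, we see that $U=M_{\leq C+2(l+\nu_0)}$ works.
\end{proof}

\subsection{Minimal roots}\label{minimal}

By \ref{degree}, the descending chain $\kappa^eM$ stabilizes. Let $e_0\geq0$ be least with $\kappa^{e_0}M=\kappa^{e_0+1}M$, and put $\uM=\kappa^{e_0}M$.

Suppose that $M$ and $M'$ are coherent roots of the same module $\mM$. Their Cartier operators are restrictions of the one on $\mM$. For large $j$ we have $M'\subset F^{j*}M$ inside $\mM$, and so $\kappa^jM'\subset M$. By symmetry $\uM=\underline{M'}$. This is the minimal root of \cite{Bli1}. In particular, $e_0=0$ for the minimal root.

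\section{Staircases}

This section studies the subsets of $\R^r$ which will turn out to be the sets of real roots. Its main results are \ref{flat} and \ref{padic}.

\subsection{Jump sets of monotone functions}

Let $\phi$ be a function on the points of $\Lambda$ in an open subset of $\R^r$. Its \textbf{jump set} consists of the points of that open set which have no neighborhood on which $\phi$ is constant. Off the jump set, $\phi$ extends to a locally constant function. So $\phi$ takes at most one value on any connected set which avoids the jump set.

\begin{df}
A set $T\subset\R^r$ is \textbf{invariant} if it is closed, $T+\Z^r=T$, and $qT\subset T$. A \textbf{staircase} is an invariant set which is the jump set of a nonincreasing function $\phi:\Lambda\to\Z$.
\end{df}

For the rest of this section, $Y$ is a staircase and $\phi$ is such a function. Being monotone, $\phi$ is bounded on bounded sets. For $x\in\R^r$, let $\phi^+(x)$ and $\phi^-(x)$ be the largest and smallest values which $\phi$ takes in every neighborhood of $x$. Then $\phi^+$ is upper semicontinuous, $\phi^-$ is lower semicontinuous, $Y=\{\phi^+>\phi^-\}$, and
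\begin{equation}\label{mono}
x\ll y\quad\Longrightarrow\quad\phi^-(x)\geq\phi^+(y).
\end{equation}
Define $\pi:\R^r\to\R^{r-1}$ by $\pi(x)=(x_1-x_r,\dots,x_{r-1}-x_r)$.

\begin{lem}\label{sheets}
The sets $Y_j=\{\phi^+\geq j>\phi^-\}$, for $j\in\Z$, are closed and cover $Y$. A bounded set meets only finitely many of them. No two points $x,y\in Y_j$ satisfy $x\ll y$, and $\|x-y\|\leq2\|\pi(x)-\pi(y)\|$ for all $x,y\in Y_j$.
\end{lem}
\begin{proof}
The first two assertions follow from semicontinuity and local boundedness. If $x\ll y$ in $Y_j$, then (\ref{mono}) gives $j>\phi^-(x)\geq\phi^+(y)\geq j$, which is absurd. Now write $y-x=(\pi(y-x),0)+(y_r-x_r)\one$. Since neither $x\ll y$ nor $y\ll x$, we have $|y_r-x_r|\leq\|\pi(y-x)\|$. The inequality follows.
\end{proof}

In particular, the set $\Xi=\{\lambda\in[0,1)\mid\lambda\one\in Y\}$ is finite.

\subsection{Hyperplanes in invariant sets}

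\begin{lem}\label{blowup}
Let $T$ be invariant, and let $\sigma$ map an open subset of $\R^{r-1}$ into $T$. If $\sigma$ has a derivative $\sigma'$ at a point $y$, then $T$ contains a translate of the image of $\sigma'$.
\end{lem}
\begin{proof}
Along a subsequence, $q^k\sigma(y)$ converges modulo $\Z^r$ to a point $z$. For each $v\in\R^{r-1}$ and large $k$, the set $T$ contains
$$q^k\sigma(y+q^{-k}v)=q^k\sigma(y)+\sigma'(v)+o(1).$$
Hence it contains $z+\sigma'(v)$.
\end{proof}

\begin{pro}\label{dichotomy}
Let $T\subset Y$ be an invariant set which contains no affine hyperplane. There is $\delta<r-1$ such that each bounded part of $T$ can be covered by $O(q^{\delta e})$ balls of radius $q^{-e}$.
\end{pro}
\begin{proof}
If $r=1$ then $T$ is empty, so let $r\geq2$. The set $\pi(T)=\pi(T\cap[0,1]^r)+\Z^{r-1}$ is invariant in $\R^{r-1}$.

Suppose that $\pi(T)=\R^{r-1}$. The set $T$ is a countable union of compact sets, each contained in some $Y_j$. By Baire's theorem, the image of one of them contains an open ball. By \ref{sheets}, $\pi$ has a Lipschitz section $\sigma$ over this ball with values in $T$. By Rademacher's theorem, $\sigma$ is differentiable at some point. Its derivative is injective because $\pi\sigma$ is the identity. Then \ref{blowup} gives a hyperplane in $T$, a contradiction.

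Therefore $\pi(T)$ misses a cube $q^{-m}(a+[0,1]^{r-1})$, with $m\geq1$ and $a\in\{0,\dots,q^m-1\}^{r-1}$. By invariance, the digit vector $a$ never occurs in the base $q^m$ expansion of a point of $\pi(T)\cap[0,1)^{r-1}$. For every $k$, this set is thus covered by $(q^{m(r-1)}-1)^k$ cubes of side $q^{-mk}$. Define $\delta$ by $q^{m\delta}=q^{m(r-1)}-1$. The inequality in \ref{sheets} transfers the bound to each $T\cap Y_j$.
\end{proof}

\begin{lem}\label{hyperplanes}\
\begin{enumerate}
\item Every hyperplane contained in $Y$ has the form $\{L=c\}$, where $L$ is a slope, $|L|\leq\#\Xi$ and $c\in\Q$. There are finitely many up to translation by $\Z^r$.
\item If $Y$ contains a nonempty open subset of a hyperplane $H$, then $q^kH\subset Y$ for all large $k$.
\item There is $\rho>0$ such that, if $Y$ contains a ball of radius $\rho$ in a hyperplane $H$, then $H\subset Y$.
\end{enumerate}
\end{lem}
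\begin{proof}
Let $\{L=c\}\subset Y$, with $L$ a nonzero real linear form. By Baire's theorem, an open part of this hyperplane lies in one $Y_j$. So $\ker L$ contains no vector $v\gg0$, and $L$ cannot have coefficients of both signs. We may assume that they are nonnegative.

The set $Y$ contains $\lambda\one$ whenever $\lambda|L|\in c+L(\Z^r)$. Since $\Xi$ is finite, the group $L(\Z^r)$ is discrete, and we may scale $L$ to be a slope. The numbers $(c+j)/|L|$, for $0\leq j<|L|$, are then distinct modulo $1$ and lie in $\Xi+\Z$. Hence $|L|\leq\#\Xi$, and there are finitely many possibilities for $c$ modulo $\Z$. This also applies to the hyperplanes $\{L=q^kc\}\subset Y$. Two of the $q^kc$ therefore differ by an integer, and $c\in\Q$. This proves 1.

If $Y$ contains an open part of $H$, then by \ref{blowup} it contains a hyperplane parallel to $H$. So $H$ is parallel to $\ker L$ for one of the finitely many slopes in 1. For each of them, $\Z^r\cap\ker L$ is a lattice in $\ker L$. Choose $\rho$ so that, in each case, the translates of a ball of radius $\rho$ by this lattice cover $\ker L$. This gives 3, and 2 follows by dilation.
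\end{proof}

\subsection{Flat points}

\begin{df}
A point of $Y$ is \textbf{flat} if $Y$ coincides with a hyperplane in a neighborhood of it. The set of points of $Y$ which are not flat is denoted by $S$.
\end{df}

\begin{thm}\label{flat}
The hyperplanes at the flat points have the form $\{L=c\}$, with $c\in\Q$ and $L$ in a finite set of slopes. The set $S$ is invariant and contains no hyperplane. In particular it satisfies the bound of \ref{dichotomy}, and $\dim S<r-1$. The flat points are dense in $Y$.
\end{thm}
\begin{proof}
The first assertion follows from parts 1 and 2 of \ref{hyperplanes}. It is clear that $S$ is closed and stable under integer translations.\\

Claim 1: $qS\subset S$.

Let $x\in Y$ and suppose that $qx$ is flat. Since $qY\subset Y$, there is an open ball $\Omega$ about $x$ such that $Y\cap\Omega$ lies in a hyperplane $H=\{L=c\}$, with $L$ a slope. Suppose that $Y\cap\Omega\neq H\cap\Omega$. Then $\Omega\setminus Y$ is connected, so $\phi$ is constant on it. For small $\epsilon>0$ the points $x\pm\epsilon\one$ lie in $\Omega\setminus H$. Thus the outer terms are equal in
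$$\phi^-(x-\epsilon\one)\geq\phi^+(x)>\phi^-(x)\geq\phi^+(x+\epsilon\one),$$
which is impossible. Hence $x$ is flat.\\

Claim 2: Every hyperplane $H=\{L=c\}\subset Y$ contains a flat point.

Choose $x\in H$ at which the positive integer $\phi^+-\phi^-$ is least. Choose an open ball $\Omega$ about $x$ on which $\phi^-(x)\leq\phi\leq\phi^+(x)$. By minimality, $\phi^\pm(y)=\phi^\pm(x)$ for all $y\in H\cap\Omega$. Let $z$ be close to $x$ with $L(z)<c$. Moving from $z$ in the direction $\one$, we reach a point $y\in H\cap\Omega$ with $z\ll y$. Then
$$\phi^-(z)\geq\phi^+(y)=\phi^+(x)\geq\phi^+(z),$$
so $z\notin Y$. If $L(z)>c$, we find $y\ll z$ in the same way, and $\phi^+(z)\leq\phi^-(y)=\phi^-(x)\leq\phi^-(z)$. So $Y=H$ near $x$.\\

The two claims allow us to apply \ref{dichotomy} to $S$. For density, let $x\in Y$ and $\|v\|<\epsilon$. By (\ref{mono}), $\phi^-(x+v-\epsilon\one)>\phi^+(x+v+\epsilon\one)$, so the segment between these two points meets $Y$. Thus $\pi$ maps every neighborhood of $x$ in $Y$ onto a set with interior. Such a neighborhood has dimension at least $r-1$, and cannot lie in $S$.
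\end{proof}

\subsection{Passage to $p$-adic limits}

\begin{thm}\label{padic}
There is a set $\mE\subset\Z_p^r$ with $\dim\mE<r-1$ and the following property. Let $I\subset\R$ be a bounded interval and let $\alpha\in\Z_p^r\setminus\mE$. Suppose that for every large $e$ there is $\lambda_e\in I$ with
$$x_e:=q^{-e}(\alpha^{(e)}+\lambda_e\one)\in Y.$$
Then $L(\alpha)+\gamma=0$ for one of the finitely many pairs $(L,\gamma)$ such that $L$ is a slope, $\gamma\in\Z_{(p)}$, $\gamma/|L|\in I$ and $\{L=\gamma\}\subset Y$.
\end{thm}
\begin{proof}
For $C\in\N$, let $\mE_C$ be the set of $\alpha$ with $\dist(q^{-e}\alpha^{(e)},S)\leq Cq^{-e}$ for all $e$. It is empty if $S$ is empty. By \ref{flat}, it meets $O(q^{\delta e})$ residue classes modulo $q^e$, where $\delta<r-1$ does not depend on $C$. These classes have diameter $q^{-e}$. Hence $\mE=\bigcup_C\mE_C$ has dimension at most $\delta$.

Let $\alpha$ be as in the statement, and fix $k\geq0$. Since $\alpha\notin\mE$ and $I$ is bounded, there is $e=e(k)\geq k$ with $\dist(x_e,S)>\rho q^{k-e}$. In particular $x_e$ is flat. Let $H$ be its hyperplane, and let $\Omega$ be the ball of radius $\rho q^{k-e}$ about $x_e$ in $H$.

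The set of points of $\Omega$ near which $Y$ coincides with $H$ is nonempty and open. It is also closed in $\Omega$. Indeed, a limit point lies in $Y\setminus S$, so it is flat, and its hyperplane contains an open part of $H$. Hence $\Omega\subset Y$. By part 3 of \ref{hyperplanes}, $q^{e-k}H\subset Y$.

Write $q^{e-k}H=\{L_k=c_k\}$ with $L_k$ a slope, and put $\gamma_k=\lambda_e|L_k|$. Since this hyperplane passes through $q^{e-k}x_e$,
\begin{equation}\label{approx}
L_k(\alpha^{(e(k))})+\gamma_k=q^kc_k.
\end{equation}
Thus $\gamma_k\equiv q^kc_k$ modulo $\Z$, and $\{L_k=\gamma_k\}\subset Y$. By part 1 of \ref{hyperplanes}, the pairs $(L_k,\gamma_k)$ range over a finite set, and the $c_k$ are rational numbers with a common denominator. So the right side of (\ref{approx}) tends to $0$ in $\Q_p$. If $(L,\gamma)$ occurs for infinitely many $k$, then $L(\alpha)+\gamma=0$. Finally, $\gamma\in\Q\cap\Z_p=\Z_{(p)}$.
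\end{proof}

\section{Euler Operators and $b$-functions}

We return to the notation of Sections 1 and 2. In particular, $Y$ is again the set of real roots.

\subsection{Joint eigenvalues of the Euler operators}

In this subsection $R$ has a $p$-basis $x_1,\dots,x_l,t_1,\dots,t_r$, and $\fa_i=(t_i)$. Let $V^0\bD^e_R$ be the ring of operators in $\bD^e_R$ which preserve every ideal $t^mR$, and put $V^{\one}\bD^e_R=V^0\bD_R^e\,t^{\one}$. The operators $\Theta_{i,j}=\partial_{t_i}^{[p^j]}t_i^{p^j}$, for $p^j<q^e$, act on
$$W_e=V^0\bD^e_RA_eM\,/\,V^{\one}\bD^e_RA_eM.$$
For $r=1$ this is the module studied in \cite{Sta}. Given $n\in\{0,\dots,q^e-1\}^r$, let $W_{e,n}$ be the subspace on which each $-\Theta_{i,j}$ acts as the coefficient of $p^j$ in the base $p$ expansion of $n_i$.

\begin{pro}\label{euler}
We have $W_e=\bigoplus_nW_{e,n}$, and $W_{e,n}\neq0$ if and only if $n\in E_e$.
\end{pro}
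\begin{proof}
Put $Q=q^e$ and $n'=(Q-1)\one-n$. The operator $\Theta_{i,j}$ multiplies $x^at^m$ by $\binom{m_i+p^j}{p^j}$. By Lucas' theorem, $F^{e*}M$ is the direct sum of its eigenspaces, and the one indexed by $n$ is $\bigoplus_ax^at^{n'}\otimes M$.

An $R^Q$-linear operator lies in $V^0\bD^e_R$ exactly when it sends each basis monomial $x^at^m$ into $t^mR$. So if $P\subset F^{e*}M$ is a submodule, then $V^0\bD^e_RP$ is the sum of the modules $t^mR\otimes v_{a,m}$, over all coordinates $v_{a,m}$ of elements $v\in P$. Its eigenspace indexed by $n$ is
$$\bigoplus_{a'}x^{a'}t^{n'}\otimes\sum_{v,a,m}R\,t^{\eta(m)}v_{a,m},$$
where $\eta(m)_i$ is $1$ if $m_i>n'_i$ and $0$ otherwise. But $m_i>n_i'$ means $m_i+n_i\geq Q$. So the elements $t^{\eta(m)}v_{a,m}$ are the coordinates of $t^nv$, and the inner sum is $(t^nP)^{[1/Q]}$.

Taking $P=A_eM$ and $P=t^{\one}A_eM$, we find that $W_{e,n}$ is a direct sum of $Q^l$ copies of $J_e(n)/J_e(n+\one)$. Since $J_e(n+Qm)=t^mJ_e(n)$ for $m\in\N^r$, the result follows from (\ref{Ee}).
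\end{proof}

\subsection{The $b$-function of a generating morphism}

The ideals $\fa_i$ are now arbitrary. If $Q$ is a power of $q$, the pigeonhole principle gives
\begin{equation}\label{skoda}
\fa_i^{m+Q}=\fa_i^{[Q]}\fa_i^m\quad\text{for }m\geq(\mu-1)Q.
\end{equation}
It follows that, for every submodule $N\subset M$ and $n\in\N^r$,
\begin{equation}\label{powers}
\kappa^j\big(\fa^{q^j(n+(\mu-1)\one)}N\big)\subset\fa^n\kappa^jN\subset\kappa^j\big(\fa^{q^jn}N\big).
\end{equation}
For $x\in\Lambda$ with $x\geq0$, define
$$J(x)=\kappa^e\big(\fa^{q^ex}\uM\big)\quad\text{for }e\gg0.$$
These modules increase with $e$ by (\ref{powers}), so they stabilize. The function $J$ is nonincreasing. Let $Y_J$ be its jump set in $\R_{>0}^r$. If $\mu=1$ and $e_0=0$, then $J(q^{-e}n)=J_e(n)$ for all $e$ and $n$.

The next lemma uses no finiteness hypothesis beyond the existence of $e_0$.

\begin{lem}\label{compare} Put $K=\mu q^{e_0}-1$.
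\begin{enumerate}
\item $qY_J\subset Y_J$. If $x\in Y_J$ and $x_i>\mu$, then $x-\mathbf{e}_i\in Y_J$.
\item $Y=\Gamma\cup(Y_J+\Z^r)$.
\item If $e\geq e_0$ and $n\in E_e$, then $n+\lambda\one\in q^eY$ for some $\lambda\in[-K,\mu]$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $J(x)=\kappa J(qx)$. By (\ref{skoda}), $J(x+\mathbf{e}_i)=\fa_iJ(x)$ when $x_i\geq\mu-1$. This proves 1. It follows that $Y'=\Gamma\cup(Y_J+\Z^r)$ is closed, since only the part of $Y_J$ in $(0,\mu)^r$ is needed to form it.

We claim that, for $e\geq e_0$ and $n\in\N^r$,
\begin{equation}\label{sandwich}
J\big(q^{-e}(n+(\mu-1)\one)\big)\subset J_e(n),\qquad J_e(n+K\one)\subset J(q^{-e}n).
\end{equation}
The first inclusion follows by applying $\kappa^e$ to (\ref{powers}) with $N=\uM$. For the second, let $n'=\lceil q^{-e_0}n\rceil$. Then $n+K\one\geq q^{e_0}(n'+(\mu-1)\one)$, and (\ref{powers}) gives
$$J_e(n+K\one)\subset\kappa^{e-e_0}(\fa^{n'}\uM)\subset J(q^{e_0-e}n')\subset J(q^{-e}n).$$

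We next prove 3 with $Y'$ in place of $Y$. We may assume that $n\in\N^r$ and $J_e(n)\neq J_e(n+\one)$. If some $n_i\leq K$, take $\lambda=-n_i$. Otherwise (\ref{sandwich}) gives
$$J\big(q^{-e}(n-K\one)\big)\supset J_e(n)\supsetneq J_e(n+\one)\supset J\big(q^{-e}(n+\mu\one)\big).$$
The segment joining the two outer arguments must then meet $Y_J$, as required. Since $Y'$ is closed, this also shows that $Y\subset Y'$.

Conversely, let $x\in Y_J$. For small $\epsilon>0$ in $\Z[1/p]$, choose $y\in\Lambda$ with $0\ll y\ll x\ll y+\epsilon\one$. For all large $e$,
$$J_e\big(q^ey-(\mu-1)\one\big)\supset J(y)\supsetneq J(y+\epsilon\one)\supset J_e\big(q^e(y+\epsilon\one)+K\one\big).$$
So $q^{-e}E_e$ has a point within $2\epsilon$ of $x$. Hence $x\in Y$, and $Y=Y'$.
\end{proof}

\begin{pro}\label{isstaircase}
If $R$ is essentially of finite type over an $F$-finite field $k$, then $Y$ is a staircase.
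\end{pro}
\begin{proof}
By \ref{compare}, $Y$ is invariant. Applying \ref{degree} to $\uM$, we find a finite-dimensional space $U$ such that $J(x)$ is generated by $J(x)\cap U$ whenever $x\leq\mu\one$. For $x\in\Lambda\cap[0,1)^r$, put
$$h(x)=\sum_{m\in\{0,\dots,\mu-1\}^r}\dim_k\big(J(x+m)\cap U\big).$$
This is a nonincreasing function with values between $0$ and $D=\mu^r\dim_kU$. For $x\leq y$, we have $h(x)=h(y)$ exactly when $J(x+m)=J(y+m)$ for all $m$ in the sum. By parts 1 and 2 of \ref{compare}, the jump set of $h$ in $(0,1)^r$ is therefore $Y\cap(0,1)^r$. Define
$$\phi(x)=h(x-\lfloor x\rfloor)-(D+1)\sum_i\lfloor x_i\rfloor\qquad(x\in\Lambda).$$
If $x\leq y$ have different integer parts, then $\phi(x)>\phi(y)$. So $\phi$ is nonincreasing and jumps at every point of $\Gamma$. Its jump set is $Y$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be regular and essentially of finite type over an $F$-finite field. Let $Z_1,\dots,Z_r$ be closed subschemes and $A$ a coherent generating morphism.
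\begin{enumerate}
\item The $b$-functions for $A$ are the multiples of a product $b_A(s)$ of distinct forms $L(s)+\gamma$, with $L$ a slope and $\gamma\in\Z_{(p)}$.
\item The flat points are dense in $Y$, and the remaining points form a closed set $S$ with $\dim S<r-1$. The hyperplanes at the flat points have the form $\{L=c\}$, with $c\in\Q$ and $L$ in a finite set of slopes.
\item The distance from the points of $E_e$ to $q^eY$ is bounded independently of $e$.
\item All coherent root morphisms of a unit $F$-module have the same set $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
Part 2 follows from \ref{isstaircase} and \ref{flat}. Part 3 follows from \ref{compare} for $e\geq e_0$, and from $\Gamma\subset Y$ for the finitely many other $e$. The function $J$ depends only on $\uM$, so part 4 follows from \ref{compare} and Section \ref{minimal}.

For part 1, apply \ref{padic} with $I=[-K,\mu]$. By \ref{compare}, we obtain finitely many distinct forms $\ell_j=L_j+\gamma_j$ with $B\subset\mE\cup\bigcup_j\mZ(\ell_j)$. Each $\mZ(\ell_j)$ is an affine copy of $\Z_p^{r-1}$. Let $b_A$ be the product of those $\ell_j$ for which $\dim(B\cap\mZ(\ell_j))=r-1$. Then $b_A$ and its multiples are $b$-functions.

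Suppose that a polynomial $b$ is not divisible by a factor $\ell_j$ of $b_A$. It restricts to a nonzero polynomial on $\mZ(\ell_j)$, whose zero set has dimension at most $r-2$. Then $(B\cap\mZ(\ell_j))\setminus\mZ(b)$ has dimension $r-1$, so $b$ is not a $b$-function.
\end{proof}

For $M=\mO_X$ with its natural structure, $J(x)$ is the mixed test ideal $\tau(\fa_1^{x_1}\cdots\fa_r^{x_r})$ as defined in \cite{BMS}. This ideal is monotone in the real parameter $x$, so it is locally constant off $Y_J$. We obtain the following complement to the examples of \cite{Per}.

\begin{cor}
Let $X$ be as in \ref{main}. Outside a closed set of dimension less than $r-1$, every point of $\R^r_{>0}$ has a neighborhood on which $\tau(\fa_1^{x_1}\cdots\fa_r^{x_r})$ is either constant, or constant on each side of a rational hyperplane. These hyperplanes have finitely many slopes.
\end{cor}

\subsection{Global $b$-functions}

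As in \cite{Sta}, we use the minimal root to obtain an invariant of the unit $F$-module.

\begin{df}
The \textbf{global $b$-function} $b_{\mM}(s)$ is $b_A(s)$ for the minimal root morphism $A$ of $\mM$.
\end{df}

The next theorem is a version in several variables of Bitoun's comparison between $p$-adic roots and $F$-jumping exponents \cite[2.4.1]{Bit}.

\begin{thm}\label{global}
In the setting of \ref{main}, let the $Z_i$ be effective Cartier divisors and let $A$ be the minimal root morphism of $\mM$. Let $L$ be a slope and $\gamma\in\Z_{(p)}$.
\begin{enumerate}
\item If $L+\gamma$ divides $b_{\mM}$, then $0\leq\gamma\leq|L|$ and $\{L=\gamma\}\subset Y$.
\item If $0<\gamma<|L|$ and $\{L=\gamma\}\subset Y$, then $\mZ(L+\gamma)\subset B$ and $L+\gamma$ divides $b_{\mM}$.
\item If $|L|\geq2$ and $L$ is the slope of $Y$ at a flat point, then $L$ is the slope of a factor of $b_{\mM}$.
\item If $0\notin B$, then all factors of $b_{\mM}$ have $\gamma>0$, and $\mZ(b_{\mM})\subset B$. This applies to $\mM=\mO_X$.
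\end{enumerate}
\end{thm}
\begin{proof}
Here $\mu=1$ and $e_0=K=0$. So $J(q^{-e}n)=J_e(n)$, and $Y$ agrees with $Y_J$ in $(0,1)^r$.
\begin{enumerate}
\item The interval used in the proof of \ref{main} is $I=[0,1]$.

\item Let $\alpha\in\mZ(L+\gamma)$, and put
$$x_e=q^{-e}\Big(\alpha^{(e)}+\frac{\gamma}{|L|}\one\Big).$$
Then $L(x_e)\in\Z_{(p)}$ and $q^eL(x_e)\equiv\gamma$ modulo $\Z$. Multiplication by $q$ is a bijection of $\Z_{(p)}/\Z$ with finite orbits. Hence $L(x_e)\equiv q^j\gamma$ for some $j\geq0$, and $x_e\in Y$. So far we have used only that $\{L=\gamma\}\subset Y$. Since $0<\gamma<|L|$, we have $q^{-e}\alpha^{(e)}\ll x_e\ll q^{-e}(\alpha^{(e)}+\one)$. Thus $x_e\in Y_J$, and $J$ takes different values at the two outer points. So $\alpha^{(e)}\in E_e$ for every $e$, and $\alpha\in B$.

\item By \ref{hyperplanes}, $Y$ contains a hyperplane $\{L=q^kc\}$ with $q^kc\in\Z_{(p)}$. An integer translate of it has constant term in $(0,1]$, and part 2 applies.

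\item The hypothesis says that $\kappa^j(f^{\one}M)=M$ for some $j$. It holds for $M=R$: the ideals $(f^{\one})^{[1/q^j]}$ increase with $j$, and their union lies in no prime $\mathfrak{p}$, because $f^{\one}\notin\mathfrak{p}^{[q^j]}R_{\mathfrak p}$ for large $j$. It implies that
\begin{equation}\label{right}
J(q^{-e}n+q^{-e-j}\one)=\kappa^e\big(f^n\kappa^j(f^{\one}M)\big)=J(q^{-e}n).
\end{equation}
So if $J_e(n)\neq J_e(n+\one)$, then $Y_J$ contains $q^{-e}(n+\lambda\one)$ for some $\lambda\in[q^{-j},1]$. Using this interval in \ref{padic} shows that $\gamma>0$ for every factor.

By parts 1 and 2, it remains to prove $\mZ(L+\gamma)\subset B$ for a factor with $\gamma=|L|$. First let $|L|\geq2$. Then $L$ has at least two nonzero coefficients, so the points $\alpha$ with no coordinate equal to $-1$ are dense in $\mZ(L+\gamma)$. For such $\alpha$ and large $e$, the point $x_e=q^{-e}(\alpha^{(e)}+\one)$ lies in $(0,1)^r$. By the argument in part 2, it lies in $Y_J$. Using (\ref{right}), we get $J(q^{-e}\alpha^{(e)})\neq J(x_e+q^{-e-j}\one)=J(x_e)$. Hence $\alpha\in B$, and we conclude because $B$ is closed.

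If $|L|=1$, the factor is $s_i+1$, and $B'=B\cap\mZ(s_i+1)$ has dimension $r-1$. Since $J$ is monotone, $n\in E_{e+1}$ implies $\lfloor n/q\rfloor\in E_e$. So $B'$ is stable under deleting the lowest base $q$ digit. A proper closed subset of $\Z_p^{r-1}$ with this property omits some block of digits at every position. It therefore has dimension less than $r-1$, by the count in \ref{dichotomy}. Hence $B'=\mZ(s_i+1)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Relationship to characteristic zero}

Reducing the functional equation modulo $p$ is an idea of Musta\c{t}\u{a}, Takagi and Watanabe \cite{MTW}. It yields congruences. For the slopes we obtain equalities, because their size is bounded independently of $p$.

\begin{thm}\label{reduction}
Let $f_1,\dots,f_r\in\Z[x_1,\dots,x_d]$ be nonzero. For all large primes $p$ the following holds. If $L+\gamma$ is a factor of the global $b$-function of $\F_p[x_1,\dots,x_d]$ along $f_1,\dots,f_r$, with $q=p$, then the zero locus of the complex Bernstein-Sato ideal contains a hyperplane $\{L+\gamma'=0\}$ with $\gamma'\in\Z_{(p)}$ and $\gamma'\equiv\gamma$ modulo $p$.
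\end{thm}
\begin{proof}
Equation (\ref{functional}) is linear in $(b,P)$ and defined over $\Q$. So the Bernstein-Sato ideal has generators $b_0,\dots,b_l\in\Q[s]$ whose operators $P_j$ have rational coefficients. By the theorem of Sabbah and Gyoja, we may take $b_0$ to be a product of forms $L'+\gamma'$, with $L'$ a slope and $\gamma'\in\Q$. Let $p$ be so large that all these data are $p$-integral and no $f_i$ vanishes modulo $p$.

Derivations belong to $\bD^1_R$. So modulo $p$ we have $b_j(n)f^n\in\bD^1_Rf^{n+\one}$ for $n\in\N^r$, and every $b_j$ vanishes modulo $p$ on $E_1$. By part 4 of \ref{global}, the image of $E_1$ in $\F_p^r$ contains the hyperplane $\overline H=\{L+\gamma=0\}$. An affine space over $\F_p$ is not a union of fewer than $p$ proper affine subspaces. Hence, if $p>\deg b_0$, some factor $L'+\gamma'$ of $b_0$ vanishes on $\overline H$. It is proportional to $L+\gamma$ modulo $p$.

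Let $\nu=\deg(f_1\cdots f_r)$. For $0\leq n\leq p^e\one$, the coordinates of $f^n$ have degree at most $\nu$. So the ideals $J(x)$ with $x\leq\one$ are generated in degree at most $\nu$, and $\#\Xi\leq1+\binom{d+\nu}{d}$. By \ref{hyperplanes}, this bounds $|L|$ independently of $p$. The $2\times2$ minors of the coefficients of $L$ and $L'$ are thus bounded and divisible by $p$. For large $p$ they vanish, so $L=L'$ and $\gamma\equiv\gamma'$.

Finally, for each factor of $b_0$ which fails to divide some $b_j$, fix a rational point of its hyperplane at which that $b_j$ is nonzero. For large $p$ these finitely many points are $p$-integral and the values are nonzero modulo $p$. All $b_j$ vanish on $\overline H$, so $L+\gamma'$ is not such a factor.
\end{proof}

\subsection{Examples}

\begin{exa}(Monomials) Let $L=\sum L_is_i$ be a slope, $M=R=\F_p[x]$ with its natural structure, and $f_i=x^{L_i}$. Then $J_e(n)$ is generated by $x^{\lfloor L(n)/q^e\rfloor}$. Hence $b_{\mO_X}(s)=\prod_{j=1}^{|L|}(L(s)+j)$ and $B=\mZ(b_{\mO_X})$. In particular, every slope occurs.
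\end{exa}

In the remaining examples we write $T_d(v)=\kappa(f^dv)$ for $d\in\{0,\dots,q-1\}^r$. If $n=\sum_{i<e}d_iq^i$, then
$$J_e(n)=T_{d_{e-1}}\cdots T_{d_0}M,\qquad J_e(n+\one)=T_{d_{e-1}}\cdots T_{d_0}(f^{\one}M).$$

\begin{thm}\label{sharp}
Let $r\geq2$ and $q\geq2r$. Put $m=\lfloor(q-2)/(r-1)\rfloor$ and
$$\delta_q=(r-1)\frac{\log(m+1)}{\log q},$$
so that $\delta_q\to r-1$ as $q\to\infty$. There are examples of each of the following kinds in which $\dim S\geq\delta_q$, and $\dim(B\setminus\mZ(b))\geq\delta_q$ for every nonzero $b\in\Q_p[s]$.
\begin{enumerate}
\item $X=\mathbb{A}^r_{\F_p}$, the $Z_i$ are the coordinate hyperplanes, and $M$ is a free root of rank one.
\item If $q=p$: $X$ is an affine space over $\F_p$, the $Z_i$ are hypersurfaces, and $M=\mO_X$ with its natural structure.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the set of $(m+1)^{r-1}$ digit vectors
$$\Delta=\big\{(a,\,q-2-|a|)\ \big|\ 0\neq a\in\{0,\dots,m\}^{r-1}\big\}\cup\{(0,\dots,0,q-1)\}.$$
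No two of its elements are comparable under $\leq$. Since $m\geq2$, the first part spans the affine hyperplane $|d|=q-2$. So $\Delta$ lies in no affine hyperplane.

We will find a polynomial ring $R=\F_p[z]$, with maximal ideal $\fm=(z)$, and elements $g\in R$ and $f_i\in\fm$ such that
\begin{equation}\label{socle}
gf^d\equiv c_d\,z^{(q-1)\one}\pmod{\fm^{[q]}},\qquad c_d\in\F_p^\times,\qquad\text{for all }d\in\Delta.
\end{equation}
The root morphism $A:R\to F^*R=R$ will be multiplication by $g$.

In case 1, take $f_i=z_i$ and $g=\sum_{d\in\Delta}z^{(q-1)\one-d}$. If $d'\neq d$ are in $\Delta$, then $d-d'$ has a positive entry. This gives (\ref{socle}).

In case 2, take $g=1$. Let $\Sigma_d=\{(i,j)\mid1\leq i\leq r,\ 1\leq j\leq d_i\}$, and use one variable $z_\sigma$ for each $\sigma\in\prod_{d\in\Delta}\Sigma_d$. Put
$$y_{d,i,j}=\prod_{\sigma:\ \sigma_d=(i,j)}z_\sigma^{p-1},\qquad f_i=\sum_{d\in\Delta}\sum_{j=1}^{d_i}y_{d,i,j}.$$
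Modulo $\fm^{[p]}$, each $y_{d,i,j}$ has square zero. Two of them with different first indices share a variable, so their product is also zero. Therefore
$$f^d\equiv\sum_{d'\in\Delta}\prod_i\Big(\sum_{j=1}^{d_i'}y_{d',i,j}\Big)^{d_i}.$$
The summand for $d'$ vanishes unless $d\leq d'$, that is, unless $d'=d$. The remaining summand is $\prod_id_i!\cdot\prod_\sigma z_\sigma^{p-1}$. This gives (\ref{socle}).

By (\ref{socle}), $T_d(v)\equiv c_dv(0)$ modulo $\fm$ for $d\in\Delta$. So if $n=\sum_{i<e}d_iq^i$ with all $d_i\in\Delta$, then $J_e(n)\not\subset\fm$ and $J_e(n+\one)\subset\fm$. Thus $n\in E_e$, and
$$G_p=\Big\{\sum_{i\geq0}d_iq^i\ \Big|\ d_i\in\Delta\Big\}\subset B,\qquad G_\infty=\Big\{\sum_{i\geq1}d_iq^{-i}\ \Big|\ d_i\in\Delta\Big\}\subset Y.$$
Both sets have dimension $\log\#\Delta/\log q=\delta_q$. Every nonempty relatively open subset of either contains a scaled translate of the whole set. Since $G_\infty$ contains $\Delta/(q-1)$, it lies in no hyperplane. Hence none of its points is flat, and $\dim S\geq\delta_q$.

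It remains to show that $G_p$ is Zariski dense, for then $G_p\setminus\mZ(b)$ is a nonempty open subset of $G_p$. Let $\overline G$ be its Zariski closure over $\Q_p$. For $d\in\Delta$, the automorphism $\theta_d(s)=d+qs$ maps $\overline G$ into itself. The descending chain $\theta_d^k\overline G$ stabilizes, so $\theta_d\overline G=\overline G$. Therefore $\overline G$ is stable under $\theta_d\theta_{d'}^{-1}$, which is translation by $d-d'$. These vectors generate a lattice of rank $r$, which is Zariski dense. So $\overline G$ is the whole space.
\end{proof}

\begin{exa}\label{powerseries}(Failure over a power series ring) Let $q\geq3$, $R_0=\F_p[[u]]$, $R=R_0[[t_1,t_2]]$, $f_i=t_i$ and $M=R^2$. We construct $A$ such that the points of $Y$ which are not flat include a line segment.

Let $\epsilon_i$ be $1$ if $i$ is a square and $0$ otherwise. Put
$$\psi_j=\sum_{i\geq0}\epsilon_{i+j}u^{q^i}=\epsilon_ju+\psi_{j+1}^q,\qquad v_j=(1,\psi_j)\in R_0^2.$$
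The series $\psi_j$ are nonzero, and their orders are unbounded. Let $\Delta=\{d\in\N^2\mid|d|=q-1\}$, with endpoints $a_0=(q-1,0)$ and $a_1=(0,q-1)$. Define endomorphisms of $R_0^2$ by
$$C_{a_c}(x,y)=(x,\,y-cux)\quad(c=0,1),\qquad C_d(x,y)=y\cdot(1,\psi_0^q)\quad(d\neq a_0,a_1).$$
Let $A=\sum_{d\in\Delta}t^{(q-1)\one-d}C_d$, viewed as a map $R^2\to F^*R^2=R^2$.

Write $\overline N$ for the image of a submodule $N$ in $M/(t_1,t_2)M=R_0^2$. For $d\in\Delta$ we have $t^dA\equiv t^{(q-1)\one}C_d$ modulo $(t_1^q,t_2^q)$, and so $\overline{T_dN}=(C_d\overline N)^{[1/q]}$. Taking $d=a_0$ and using Nakayama's lemma, we get $\kappa M=M$. Thus $e_0=0$, and by \ref{compare}, $Y$ agrees with the jump set of $J$ in $(0,1)^2$.

Let $0\neq g\in R_0$. Apart from zeros, the coordinates of $C_{a_c}(g^qv_j)$ are
$$gv_{j+1}\quad\text{and}\quad(0,(\epsilon_j-c)g).$$
For $d\neq a_0,a_1$, those of $C_d(g^qv_j)$ are
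$$\psi_{j+1}gv_0\quad\text{and}\quad\epsilon_jgv_0.$$
We draw two conclusions about composites $T$ of the operators $T_d$ with $d\in\Delta$. First, by induction, $\overline{TM}$ always contains a nonzero multiple of some $v_j$. Second, if $d\neq a_0,a_1$ and $\epsilon_j=0$, then the composite
$$T'_j=T_d\,T_{a_{\epsilon_{j-1}}}\cdots T_{a_{\epsilon_0}}\,T_d$$
satisfies $\overline{T_j'M}=\psi_{j+1}R_0v_0$. So for fixed $T$ and varying $j$, the modules $\overline{TT_j'M}$ are nonzero, and some of them lie in $u^lR_0^2$ for arbitrarily large $l$. There are thus infinitely many of them.

Every point $x\in(0,1)^2$ with $x_1+x_2=1$ can be written as $\sum_{i\geq1}d_iq^{-i}$ with $d_i\in\Delta$. For $T=T_{d_1}\cdots T_{d_e}$, the module $TT_j'M$ is the value of $J$ at a point which is within $q^{-e}$ of $x$ and lies strictly below the line $x_1+x_2=1$. So $J$ takes infinitely many values below the line in every neighborhood of $x$. In particular, all these points $x$ lie in $Y$. If one of them were flat, then $Y$ would coincide with the line near it, and $J$ would be constant on a half-ball below it. Hence none is flat, and the points of $Y$ which are not flat form a set of dimension at least $1=r-1$.
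\end{exa}

\begin{thebibliography}{BVWZ}

\bibitem[And]{And} G. W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000).

\bibitem[Bit]{Bit} T. Bitoun, \emph{On a theory of the $b$-function in positive characteristic}, Selecta Math. 24 (2018).

\bibitem[Bli1]{Bli1} M. Blickle, \emph{Minimal $\gamma$-sheaves}, Algebra Number Theory 2 (2008).

\bibitem[Bli2]{Bli2} M. Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. 22 (2013).

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c{t}\u{a} and K. E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. 57 (2008).

\bibitem[BS]{BS} M. Blickle and A. St\"abler, \emph{Bernstein-Sato polynomials and test modules in positive characteristic}, Nagoya Math. J. 222 (2016).

\bibitem[BG+]{BG} A. Block Gorman, P. Hieronymi, E. Kaplan, R. Meng, E. Walsberg, Z. Wang, Z. Xiong and H. Yang, \emph{Continuous regular functions}, arXiv:1901.03366.

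\bibitem[BVWZ]{BVWZ} N. Budur, R. van der Veer, L. Wu and P. Zhou, \emph{Zero loci of Bernstein-Sato ideals}, Invent. Math. 225 (2021).

\bibitem[CS]{CS} J. Carvajal-Rojas and A. St\"abler, \emph{Pulling back Cartier structures along regular maps}, arXiv:2604.18568.

\bibitem[Gyo]{Gyo} A. Gyoja, \emph{Bernstein-Sato's polynomial for several analytic functions}, J. Math. Kyoto Univ. 33 (1993).

\bibitem[JNQ]{JNQ} J. Jeffries, L. N\'u\~nez-Betancourt and E. Quinlan-Gallego, \emph{Bernstein-Sato theory for singular rings in positive characteristic}, arXiv:2110.00129.

\bibitem[Lyu]{Lyu} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997).

\bibitem[Mat]{Mat} P. Mattila, \emph{On the structure of self-similar fractals}, Ann. Acad. Sci. Fenn. Ser. A I Math. 7 (1982).

\bibitem[Mus]{Mus} M. Musta\c{t}\u{a}, \emph{Bernstein-Sato polynomials in positive characteristic}, J. Algebra 321 (2009).

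\bibitem[MTW]{MTW} M. Musta\c{t}\u{a}, S. Takagi and K.-i. Watanabe, \emph{$F$-thresholds and Bernstein-Sato polynomials}, European Congress of Mathematics (2005), 341--364.

\bibitem[P\'er]{Per} F. P\'erez, \emph{On the constancy regions for mixed test ideals}, arXiv:1208.5158.

\bibitem[QG]{QG} E. Quinlan-Gallego, \emph{Bernstein-Sato theory for arbitrary ideals in positive characteristic}, arXiv:1907.07297.

\bibitem[Sab]{Sab} C. Sabbah, \emph{Proximit\'e \'evanescente I, II}, Compositio Math. 62 and 64 (1987).

\bibitem[Sta]{Sta} T. J. Stadnik, Jr., \emph{The lemma on $b$-functions in positive characteristic}, arXiv:1206.4039.

\bibitem[Tak]{Tak} D. Takeuchi, \emph{Bernstein--Sato theory for $D$-modules in positive characteristic}, arXiv:2604.14584.

\end{thebibliography}

\end{document}
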